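\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A sharp Hausdorff--Young inequality]{A sharp Hausdorff--Young inequality for Laplace--Dunkl expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact Hausdorff--Young norm of the Dunkl transform is determined for every finite reflection group and every nonnegative multiplicity, with functions measured in $L^2$ on spheres and in $L^p$ along the radius. It is the Babenko--Beckner constant in the homogeneous dimension $N$, and for $N>1$ only Gaussians attain it. The region of complex hypercontractivity of the Dunkl oscillator is found in the same norms for $p\leq 2\leq q$. Both results come from one identity for Hankel transforms of arbitrary real order $\geq N/2-1$, in which a Gegenbauer function replaces the missing rotation group. The identity also gives the sharp mixed-norm inequality for the $(k,a)$-generalized Fourier transform for all $a>0$ when $N\geq2$.
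\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with a quantitative question in Dunkl harmonic analysis: how large can the Dunkl transform of a function be? We shall answer it exactly, for all reflection groups, in the Lebesgue norms attached to the expansion in eigenfunctions of the Laplace--Dunkl operator on the sphere. This expansion splits the transform into Hankel transforms whose orders grow with the degree of the harmonic. A weighted $L^2$ inequality that holds with the same constant for all orders will be derived from a heat flow. The sharp constant, the extremal functions and several uncertainty relations will follow.

We begin by recalling the Dunkl Laplacian on the sphere, the Dunkl transform and the history of the problem.

\subsection{The Dunkl Laplacian on the sphere}
Let $\mathcal{R}_+$ be a positive root system in $\R^d$ and $k\geq0$ a multiplicity function, invariant under the associated finite reflection group. The Dunkl operators \cite{Dunkl89} are
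\[
\mathcal{D}_if(x)=\partial_{x_i}f(x)+\sum_{\alpha\in\mathcal{R}_+}k_\alpha\,\alpha_i\,\frac{f(x)-f(s_\alpha x)}{\alpha\cdot x},
\]
and $\Delta_k=\sum_i\mathcal{D}_i^2$. The \emph{homogeneous dimension} is the real number
\[
N=d+2\sum_{\alpha\in\mathcal{R}_+}k_\alpha .
\]
Let $\mu$ be the multiple of $\prod_\alpha|\alpha\cdot x|^{2k_\alpha}\dd x$ for which $e^{-|x|^2/2}$ has integral one. In polar coordinates $x=r\theta$ it factors as $\mu_N\otimes\omega$. Here $\omega$ is a probability measure on $S^{d-1}$, and we put
\[
\dd\mu_N=\frac{r^{N-1}\dd r}{2^{N/2-1}\Gamma(N/2)},\qquad \dd\gamma_N=e^{-r^2/2}\dd\mu_N .
\]
One has $\Delta_k=\partial_r^2+(N-1)r^{-1}\partial_r+r^{-2}\Delta_{S}$. The space $L^2(\omega)$ is the orthogonal sum of the spaces of Dunkl spherical harmonics of degree $\ell=0,1,2,\ldots$, on which $\Delta_S=-\ell(\ell+N-2)$ \cite{DunklXu}.

For the group $\mathbb{Z}_2^3$, Genest, Vinet and Zhedanov \cite{GVZ} explained this decomposition by the Racah problem of $sl_{-1}(2)$. They showed that the symmetries of $\Delta_S$ realize the Bannai--Ito algebra. The algebraic picture has since been extended to higher dimensions \cite{DGV} and to other groups \cite{FH}. The norms used here are
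\begin{equation}\label{mixed}
\|f\|_{p,2}=\bigg(\int_0^\infty\Big(\int_{S^{d-1}}|f(r\theta)|^2\dd\omega(\theta)\Big)^{p/2}\dd\mu_N(r)\bigg)^{1/p}.
\end{equation}
They are unchanged by all unitary transformations of $L^2(\omega)$, and in particular by those that the hidden symmetries generate. We write $\|f\|_{p,2;\gamma}$ when $\mu_N$ is replaced by $\gamma_N$.

\subsection{The Dunkl transform and the Dunkl oscillator}
The Dunkl transform $\F$ is the unitary operator $\exp\big(-\tfrac{i\pi}{2}(A_0-N/2)\big)$ on $L^2(\mu)$, where $A_0=\frac12(-\Delta_k+|x|^2)$ \cite{Dunkl92,deJeu}. For $\mathbb{Z}_2^3$, $A_0$ is the Cartan generator of $sl_{-1}(2)$ in \cite{GVZ}. If $Y$ is a spherical harmonic of degree $\ell$, the Bochner identity \cite{Dunkl92} reads
\begin{equation}\label{Bochner}
\F\big(f(r)Y(\theta)\big)=(-i)^\ell\,(H_\ell f)(r)\,Y(\theta),
\end{equation}
where, with $\nu=N/2-1$,
\begin{equation}\label{Hankel}
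H_\ell f(\xi)=\int_0^\infty f(r)\,(r\xi)^{-\nu}J_{\nu+\ell}(r\xi)\,r^{N-1}\dd r .
\end{equation}
After conjugation by its ground state, $z^{A_0-N/2}$ becomes the operator $T_z$ defined on polynomials by
\begin{equation}\label{Tz}
T_z\,e^{-\Delta_k/2}P=e^{-\Delta_k/2}\big[P(z\,\cdot)\big],\qquad z\in\C .
\end{equation}

\subsection{The Hausdorff--Young problem}
Let $1<p<2$ and $1/p+1/q=1$. Babenko \cite{Babenko}, for even $q$, and Beckner \cite{Beckner}, in general, proved that the Fourier transform on $\R^d$ has $L^p\to L^q$ norm $B_p^{\,d}$, where
\[
B_p=\big(p^{1/p}/q^{1/q}\big)^{1/2}<1 .
\]
Lieb \cite{Lieb} found the extremals. Weissler \cite{Weissler} and Epperson \cite{Epperson} determined when $T_z$ is a contraction for $k=0$. Sharp constants were recently obtained for quantum Euclidean spaces by Qiu and Xiong \cite{QX}, and for solvable and semisimple Lie groups by Wu and Yang \cite{WY}.

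For $k\neq0$, the boundedness of the Dunkl kernel gives the Hausdorff--Young inequality with constant $1$, while Gaussians suggest the constant $B_p^N$. The known approaches rely on independent sums or on a transitive group, and neither is available. The closest earlier work known to us is in rank one: Fitouhi \cite{Fitouhi} studied Babenko's inequality for the transform $H_0$, and Bouzeffour \cite{Bouzeffour} studied the group $\mathbb{Z}_2$. We know of no sharp result that covers all reflection groups.

\subsection{Main results}
\begin{theorem}\label{ThmHY}
For every finite reflection group, every $k\geq0$, and $1<p<2$ with $1/p+1/q=1$,
\begin{equation}\label{HY}
\|\F f\|_{q,2}\leq B_p^{N}\,\|f\|_{p,2}.
\end{equation}
The functions $f=Ce^{-t|x|^2}$, $t>0$, give equality. If $N>1$, no other function does.
\end{theorem}

\begin{theorem}\label{ThmHyper}
For the same groups and multiplicities, let $1<p\leq2\leq q<\infty$ and $z\in\C$. If
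\begin{equation}\label{Wcond}
Q(w):=(1-|z|^2)|w|^2-(2-p)(\Re w)^2-(q-2)(\Re zw)^2\geq0\quad\text{for all }w\in\C,
\end{equation}
then $\|T_zh\|_{q,2;\gamma}\leq\|h\|_{p,2;\gamma}$ for all polynomials $h$. If \eqref{Wcond} fails, $T_z$ is unbounded between these norms.
\end{theorem}

Condition \eqref{Wcond} is the classical one of \cite{Weissler,Epperson}; it depends neither on the group nor on $k$. Both theorems are cases of Theorem \ref{ThmMain} below, which allows real $N$ and real $\ell$. When $N$ and all the $\ell$ are integers, the inequalities in that theorem follow from the classical ones by separation of variables. The difficulty is to dispense with integrality.

We stress what is not proved. Inequality \eqref{HY} is weaker than the expected inequality $\|\F f\|_{L^q(\mu)}\leq B_p^N\|f\|_{L^p(\mu)}$, and we do not settle the latter.

The interpolation between $h$ and $T_zh$ used below is Janson's \cite{Janson}; a flow of the same type is the tool in \cite{QX}. Letting two densities evolve by the heat equation is in the spirit of \cite{CLL}. Our contribution is to make the flow linear in $|h|^2$, so that each harmonic can be treated separately, and to carry it out in real dimension and real degree.

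\subsection{Outline}
The paper is divided as follows.
\begin{itemize}
\item Section 2: Hankel transforms of shifted order, General theorem, Passage to the Gaussian measure
\item Section 3: Calculus of two vectors in dimension $N$, Gegenbauer kernel, Integration by parts
\item Section 4: Weighted identity, Sharp inequalities, Extremal functions
\item Section 5: Dunkl transform, Reducible groups, $(k,a)$-transforms and cones, Uncertainty relations
\end{itemize}

\section{Hankel transforms of shifted order}
In this section, the general theorem is stated and its two parts are related to each other.

\subsection{The general theorem}
Call a pair of real numbers $(N,\ell)$ \emph{admissible} if
\[
N\geq2\ \text{ and }\ \ell\geq0,\qquad\text{or}\qquad N\geq1\ \text{ and }\ \ell\in\{0,1\}.
\]
The transform $H_\ell$ of \eqref{Hankel} is unitary on $L^2(\mu_N)$. On polynomials in one variable $W$, set
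\[
L_\ell=4W\partial_W^2+(2N+4\ell)\partial_W .
\]
This operator lowers the degree, so $e^{\tau L_\ell/2}$ is defined for all $\tau\in\C$.

Let $\h$ be a Hilbert space with a finite or countable orthonormal basis $(e_i)$, and let $(N,\ell_i)$ be admissible for every $i$. Denote by $\mathcal{P}$ the space of finite sums $h=\sum_ir^{\ell_i}\varphi_i(r^2)e_i$ with $\varphi_i$ polynomials. Define
\begin{equation}\label{TzSector}
T_zh=\sum_iz^{\ell_i}r^{\ell_i}\big(e^{(1-z^2)L_{\ell_i}/2}\varphi_i\big)(z^2r^2)\,e_i,
\qquad
H\sum_if_ie_i=\sum_i\epsilon_i\,(H_{\ell_i}f_i)\,e_i ,
\end{equation}
where $|\epsilon_i|=1$. The phases $\epsilon_i$ and the branch of $z^{\ell_i}$ have no effect on any norm below.

\begin{theorem}\label{ThmMain}
\textup{(a)} Let $1<p\leq2\leq q<\infty$. If \eqref{Wcond} holds, then
\[
\|T_zh\|_{L^q(\gamma_N;\h)}\leq\|h\|_{L^p(\gamma_N;\h)},\qquad h\in\mathcal{P}.
\]
If \eqref{Wcond} fails and some $\ell_i$ is zero, then $T_z$ is unbounded.

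\textup{(b)} Let $1<p<2$ and $1/p+1/q=1$. Then $H$ extends to $L^p(\mu_N;\h)$, and
\[
\|Hf\|_{L^q(\mu_N;\h)}\leq B_p^N\,\|f\|_{L^p(\mu_N;\h)} .
\]
Equality holds for $f=e^{-tr^2}v$, with $t>0$ and $v$ in the closed span of the $e_i$ having $\ell_i=0$. If $N>1$, it holds only for these functions.
\end{theorem}

\subsection{Passage to the Gaussian measure}
\begin{lemma}\label{LemDict}
Let $1<p<2$, $1/p+1/q=1$ and $z=-i\sqrt{p-1}$. Then $Q=0$ identically. For $h\in\mathcal{P}$ and $f(r)=h(\sqrt p\,r)e^{-r^2/2}$, one has
\begin{gather*}
\|f\|_{L^p(\mu_N;\h)}=p^{-N/2p}\|h\|_{L^p(\gamma_N;\h)},\\
\|Hf\|_{L^q(\mu_N;\h)}=q^{-N/2q}\|T_zh\|_{L^q(\gamma_N;\h)} .
\end{gather*}
The functions $f$ so obtained are dense in $L^p(\mu_N;\h)$ and in $(L^p\cap L^2)(\mu_N;\h)$.
\end{lemma}

\begin{proof}
The first assertion follows from $1-|z|^2=2-p=(q-2)(p-1)$. Differentiate Weber's integral
\[
H_\ell\big[r^\ell e^{-\beta r^2/2}\big]=\beta^{-\nu-\ell-1}\xi^\ell e^{-\xi^2/2\beta}
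\]
repeatedly in $\beta$ at $\beta=1$, and compare with the generating function
\begin{equation}\label{gen}
e^{\tau L_\ell/2}e^{\lambda W}=(1-2\lambda\tau)^{-\nu-\ell-1}\exp\Big(\frac{\lambda W}{1-2\lambda\tau}\Big).
\end{equation}
For every polynomial $\varphi$, this gives
\[
H_\ell\big[r^\ell\varphi(r^2)e^{-r^2/2}\big]=\xi^\ell\,(e^{L_\ell/2}\varphi)(-\xi^2)\,e^{-\xi^2/2}.
\]
Apply this to $\varphi(p\,\cdot)$, and use $1-z^2=p$ and $qz^2=-p$. One finds
\[
|Hf(\xi)|_\h=|T_zh(\sqrt q\,\xi)|_\h\,e^{-\xi^2/2},
\]
and the two formulas follow by scaling.

Finally, suppose that a scalar $g\in L^q+L^2$ annihilates all the functions $r^{\ell+2n}e^{-r^2/2}$. The Laplace transform of $gr^{\ell}$ in the variable $r^2$ is analytic in the right half-plane and vanishes to infinite order at $1/2$. Hence $g=0$, which proves the density.
\end{proof}

Since $q^{-N/2q}/p^{-N/2p}=B_p^N$, the inequality in (b) follows from (a).

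\section{Two vectors in dimension $N$}
In this section, a calculus is set up for rotation-invariant functions of two vectors in a space of real dimension $N$, and the kernel that represents a harmonic of degree $\ell$ is constructed. Throughout the section, $N>1$ and $z$ is not real.

\subsection{Differential operators}
An \emph{invariant} function is a function $\Phi(u,x)$ on $\R^3\times\R^3$ that depends only on $|u|^2$, $|x|^2$ and $u\cdot x$. Its derivatives are always evaluated at $u_3=x_3=0$. Put
\[
\Delta_u=\partial_{u_1}^2+\partial_{u_2}^2+(N-2)\partial_{u_3}^2,
\]
and define $\Delta_x$ in the same way. The first derivatives of $\Phi$ in $u_3$ and $x_3$ vanish. The Leibniz and chain rules therefore take their usual form, with gradients that have \emph{two} components. In particular, squared norms of gradients are nonnegative for every $N$. On functions of $r=|u|$, the operator $\Delta_u$ is $\partial_r^2+(N-1)r^{-1}\partial_r$.

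Introduce
\[
\zeta=u+zx,\qquad W=\zeta\cdot\zeta,\qquad R=\zeta\cdot\bar\zeta,
\]
where the dot is bilinear. Then $|W|\leq R$, and $(\Re W,\operatorname{Im}W,R)$ is an invertible linear function of $(|u|^2,|x|^2,u\cdot x)$. Let $\partial_j=\partial/\partial\zeta_j$, $\partial=(\partial_1,\partial_2)$ and
\[
D=\partial_1^2+\partial_2^2+(N-2)\partial_3^2,\qquad
M=\partial_1\bar\partial_1+\partial_2\bar\partial_2+(N-2)\partial_3\bar\partial_3 .
\]
From $\partial_{u_j}=\partial_j+\bar\partial_j$ and $\partial_{x_j}=z\partial_j+\bar z\bar\partial_j$ one gets
\begin{equation}\label{wave}
\Delta_u-\Delta_x=(1-z^2)D+(1-\bar z^2)\bar D+2(1-|z|^2)M .
\end{equation}
We shall use $\partial W=2\zeta$, $\partial R=\bar\zeta$, $DW=2N$, $DR=0$ and $MR=N$. Note also that $M$ annihilates holomorphic and antiholomorphic functions of $W$.

\subsection{The Gegenbauer kernel}
For admissible $(N,\ell)$, define
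\[
K=R^\ell\,g\Big(\frac{|W|^2}{R^2}\Big),\qquad
g(y)={}_2F_1\Big(-\frac\ell2,\frac{1-\ell}2;\frac{N-1}2;1-y\Big).
\]
Thus $K=1$ for $\ell=0$ and $K=R$ for $\ell=1$. In general $K$ is continuous, and $K=R^\ell$ when $|W|=R$.

For $W\neq0$, put $\kappa=R/|W|=\cosh t$ with $t\geq0$. Then $K=|W|^\ell C(\kappa)$, where $C$ is the solution with $C(1)=1$ of Gegenbauer's equation
\begin{equation}\label{Geg}
(\kappa^2-1)C''+(N-1)\kappa C'=\ell(\ell+N-2)\,C
\end{equation}
that is regular at $\kappa=1$. The constant on the right is the eigenvalue of $-\Delta_S$. For $N\geq2$ one has Laplace's formula
\begin{equation}\label{Laplace}
C(\cosh t)=\int_{-1}^1(\cosh t+b\sinh t)^\ell\dd\beta(b).
\end{equation}
Here $\beta$ is the probability measure proportional to $(1-b^2)^{(N-4)/2}\dd b$ if $N>2$, and $\beta=\frac12(\delta_1+\delta_{-1})$ if $N=2$. The formula follows from the binomial series, since the moment of order $2j$ of $\beta$ is $(\frac12)_j/(\frac{N-1}2)_j$.

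\begin{proposition}\label{PropK}
Let $(N,\ell)$ be admissible with $N>1$. At every point where $W\neq0$, one has $K>0$ and
\[
D\big(K\varphi(W)\big)=K\,(L_\ell\varphi)(W),\qquad M\log K\geq0 ,
\]
for every holomorphic $\varphi$. The inequality is strict if $\ell>0$.
\end{proposition}

\begin{proof}
Positivity is clear for $\ell\in\{0,1\}$, and follows from \eqref{Laplace} otherwise. The chain rule gives $\partial\kappa=\bar\zeta/|W|-\kappa\zeta/W$, and
\begin{gather*}
\zeta\cdot\partial\kappa=0,\qquad
\partial\kappa\cdot\partial\kappa=\frac{1-\kappa^2}{W},\qquad
D\kappa=\frac{(1-N)\kappa}{W},\\
|\partial\kappa|^2=\frac{\kappa(\kappa^2-1)}{|W|},\qquad
M\kappa=\frac{\kappa^2+N-2}{|W|}.
\end{gather*}
The first line yields $\zeta\cdot\partial K=\ell K$ and, by \eqref{Geg},
\[
DK=|W|^\ell W^{-1}\big[\ell(\ell+N-2)C-(\kappa^2-1)C''-(N-1)\kappa C'\big]=0 .
\]
Hence $D(K\varphi)=4\ell K\varphi'+K(4W\varphi''+2N\varphi')=KL_\ell\varphi$.

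Since $M\log|W|=0$, the second line gives
\[
|W|\,M\log K=\kappa(\kappa^2-1)(\log C)''+(\kappa^2+N-2)(\log C)' .
\]
This is $0$ for $\ell=0$, and $(N-1)/\kappa>0$ for $\ell=1$. It remains to treat $N\geq2$ and $\ell>0$. Put $\eta=\frac{\mathrm{d}}{\mathrm{d}t}\log C(\cosh t)$. Eliminating $C''$ by \eqref{Geg}, one obtains
\begin{equation}\label{curv}
|W|\,M\log K=(\ell^2-\eta^2)\cosh t+(N-2)\,(\ell\cosh t-\eta\sinh t).
\end{equation}
For $|b|\leq1$,
\[
(\cosh t+b\sinh t)\mp(\sinh t+b\cosh t)=(1\mp b)e^{\mp t}\geq0 .
\]
The measure $\beta$ is not concentrated at a single endpoint, so differentiation of \eqref{Laplace} gives $|\eta|<\ell$. The first term of \eqref{curv} is therefore positive, and the second is nonnegative.
\end{proof}

\subsection{Integration by parts}
For $0\leq s\leq1$, let $\E_s\Phi$ be the expectation of $\Phi$ when
\[
|u|^2=s\,r_1^2,\qquad|x|^2=(1-s)\,r_2^2,\qquad u\cdot x=|u|\,|x|\,c .
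\]
Here $r_1,r_2,c$ are independent, $r_1$ and $r_2$ have law $\gamma_N$, and $c$ has density proportional to $(1-c^2)^{(N-3)/2}$ on $[-1,1]$. For integer $N$, this is the law of two independent Gaussian vectors with variances $s$ and $1-s$. Set
\[
\G=\partial_s+\tfrac12(\Delta_u-\Delta_x).
\]

\begin{lemma}\label{LemIBP}
Let $\Theta_s$ be an invariant function, smooth in $(s,u,x)$, whose derivatives grow at most polynomially, uniformly in $s\in[0,1]$. Then $\Psi_s=K\Theta_s$ satisfies, for $0<s_0<s_1<1$,
\[
\E_{s_1}\Psi_{s_1}-\E_{s_0}\Psi_{s_0}=\int_{s_0}^{s_1}\E_s[\G\Psi_s]\dd s .
\]
Moreover $\E_s\Psi_s$ is continuous on $[0,1]$.
\end{lemma}

\begin{proof}
The continuity follows by dominated convergence.

Suppose first that $K$ is a polynomial, as it is for $\ell\in\{0,1\}$. Fix $x=(|x|,0,0)$ and write $u=(u_1,u_2,0)$ with $u_2\geq0$. The law of $u$ is then proportional to $u_2^{N-2}e^{-|u|^2/2s}\dd u_1\dd u_2$. By invariance,
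\[
\Delta_u=\partial_{u_1}^2+\partial_{u_2}^2+(N-2)u_2^{-1}\partial_{u_2}.
\]
The law of $u$ is the heat kernel of $\frac12\Delta_u$ issued from the origin; the boundary term at $u_2=0$ is $O(u_2^{N-1})$ and vanishes. Thus differentiation in the variance of $u$ produces $\frac12\Delta_u$. The same holds for $x$, whose variance is $1-s$. This proves the formula.

Now let $N\geq2$ and $\ell>0$. The hypergeometric equation for $g$ has exponents $0$ and $\ell+\nu>0$ at $y=0$. Fix $0<\delta<\min(1,\ell+\nu)$. Then $g$ is bounded, and $|g'(y)|+y|g''(y)|\leq Cy^{\delta-1}$ on $(0,1]$. For $0<\varepsilon\leq1$, put
\[
K_\varepsilon=(R+\varepsilon)^\ell g(y_\varepsilon),\qquad
y_\varepsilon=\frac{|W|^2+\varepsilon^2}{(R+\varepsilon)^2}.
\]
The function $K_\varepsilon$ is smooth with polynomially bounded derivatives, so the first argument applies to it. Uniformly in $\varepsilon$,
\[
\frac{|W|^2}{4R^2}\leq y_\varepsilon\leq1,\qquad
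|\nabla y_\varepsilon|^2\leq\frac{Cy_\varepsilon}{R+\varepsilon},\qquad
|\nabla^2y_\varepsilon|\leq\frac{C}{R+\varepsilon}.
\]
Hence $K_\varepsilon$ and its derivatives in $(u,x)$ of order at most two are bounded by
\begin{equation}\label{majorant}
C\big(R^{\ell-1}+(1+R)^\ell\big)\,(|W|/R)^{2\delta-2}.
\end{equation}
They converge to those of $K$ wherever $W\neq0$. In the variables $R$ and $W'=W/R$, and for $s\in[s_0,s_1]$, the measure $\E_s$ is bounded by
\[
C\,R^{N-1}e^{-R/C}\,(1-|W'|^2)^{(N-3)/2}\dd R\dd^2W' .
\]
Any polynomial multiple of \eqref{majorant} is integrable against this measure. The formula follows on letting $\varepsilon\to0$.
\end{proof}

\section{The weighted identity and the sharp inequalities}
In this section, the defect in a weighted $L^2$ inequality for $T_z$ is written as an integral of nonnegative terms. Theorem \ref{ThmMain} is then deduced.

\subsection{The identity}
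For $\tau>0$, the operator $e^{\tau L_\ell/2}$ is given by the Bessel heat kernel:
\begin{multline}\label{heat}
(e^{\tau L_\ell/2}\varphi)(W)=\tau^{-N/2-\ell}e^{-W/2\tau}\\
\times\int_0^\infty\varphi(r^2)\,e^{-r^2/2\tau}\,{}_0F_1\Big(\frac N2+\ell;\frac{Wr^2}{4\tau^2}\Big)\dd\mu_{N+2\ell}(r).
\end{multline}
Let $P_\tau$ denote the case $\ell=0$, viewed as acting on functions of $r$. It preserves positivity and constants, and $P_1m(0)=\int m\dd\gamma_N$.

Call a \emph{weight} a finite sum $m=c_0+\sum_jc_je^{-\lambda_jr^2}$, with $\lambda_j>0$, such that $\inf m>0$ and $\int m\dd\gamma_N=1$. By \eqref{gen}, $P_\tau m$ is smooth in $(\tau,r^2)$ with bounded derivatives. It is also bounded below by $\inf m$.

Let $N>1$, let $z$ be non-real, and let $1<p\leq2\leq q<\infty$. Take two weights $m,\sigma$ and a single component $h=r^\ell\varphi(r^2)$, with $\varphi\neq0$ a polynomial and $(N,\ell)$ admissible. Define
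\begin{gather*}
\varphi_s=e^{(1-s)(1-z^2)L_\ell/2}\varphi,\qquad
\varrho_s=K\,|\varphi_s(W)|^2,\\
m_s=(P_{1-s}m)(|u|),\qquad
\sigma_s=(P_s\sigma)(|x|),\qquad
\Psi_s=\varrho_s\,m_s^{1-2/p}\sigma_s^{1-2/q}.
\end{gather*}
Off the null set where $W\varphi_s(W)=0$, put
\[
w=\partial\log\varrho_s\in\C^2,\qquad
A=\nabla_u\log m_s\in\R^2,\qquad
S=\nabla_x\log\sigma_s\in\R^2 .
\]

\begin{proposition}\label{PropId}
If \eqref{Wcond} holds, then
\begin{equation}\label{identity}
\int|h|^2m^{1-2/p}\dd\gamma_N-\int|T_zh|^2\sigma^{1-2/q}\dd\gamma_N=\int_0^1\E_s[\Psi_s\Lambda_s]\dd s,
\end{equation}
where
\begin{multline}\label{Lambda}
\Lambda_s=(1-|z|^2)\,M\log K+Q(w_1)+Q(w_2)\\
+(2-p)\Big|\frac Ap-\Re w\Big|^2+(q-2)\Big|\frac Sq-\Re(zw)\Big|^2 .
\end{multline}
Every term of $\Lambda_s$ is nonnegative.
\end{proposition}

\begin{proof}
Under $\E_1$ one has $x=0$, so that $W=R=r_1^2$ and $\sigma_1=1$. Under $\E_0$ one has $u=0$, so that $W=z^2r_2^2$, $R=|W|$ and $m_0=1$. In both cases $K=R^\ell$. The left side of \eqref{identity} is therefore $\E_1\Psi_1-\E_0\Psi_0$.

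We compute $\G\Psi_s$. By Proposition \ref{PropK},
\[
\partial_s\varrho_s=-\tfrac12(1-z^2)D\varrho_s-\tfrac12(1-\bar z^2)\bar D\varrho_s .
\]
Together with \eqref{wave} and $M\log|\varphi_s(W)|^2=0$, this gives
\[
\G\varrho_s=(1-|z|^2)M\varrho_s=(1-|z|^2)\,\varrho_s\big(M\log K+|w|^2\big).
\]
Next, $\G m_s=\G\sigma_s=0$. For $\Omega=m_s^{1-2/p}\sigma_s^{1-2/q}$, the chain rule then yields
\[
\frac{\G\Omega}{\Omega}=\frac{2-p}{p^2}|A|^2+\frac{q-2}{q^2}|S|^2 .
\]
Finally, $\nabla_u\log\varrho_s=2\Re w$ and $\nabla_x\log\varrho_s=2\Re(zw)$. Hence
\[
\frac{\nabla_u\varrho_s\cdot\nabla_u\Omega-\nabla_x\varrho_s\cdot\nabla_x\Omega}{\Psi_s}
=-\frac{2(2-p)}p\,A\cdot\Re w-\frac{2(q-2)}q\,S\cdot\Re(zw).
\]
Adding the three contributions and completing the squares in $A$ and $S$, one finds $\G\Psi_s=\Psi_s\Lambda_s$.

Condition \eqref{Wcond} implies $|z|\leq1$. All terms of \eqref{Lambda} are thus nonnegative by Proposition \ref{PropK}. The identity follows from Lemma \ref{LemIBP} on letting $s_0\to0$ and $s_1\to1$.
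\end{proof}

\subsection{Proof of the inequalities}
Let $h\in\mathcal{P}$ be nonzero, and keep the assumptions of Proposition \ref{PropId}. The same two weights can be used for all components of $h$. Summing \eqref{identity} over the components gives
\begin{equation}\label{weighted}
\int|T_zh|_\h^2\,\sigma^{1-2/q}\dd\gamma_N\leq\int|h|_\h^2\,m^{1-2/p}\dd\gamma_N .
\end{equation}
The function $\min(|h|_\h^p,n)+1/n$ is continuous and positive on $[0,\infty]$. By the Stone--Weierstrass theorem, after normalization it is a uniform limit of weights. Letting $n\to\infty$, we obtain weights $m$ that converge in $L^1(\gamma_N)$ to $|h|_\h^p/\|h\|_p^p$, and for which the right side of \eqref{weighted} tends to $\|h\|_p^2$. Dominated convergence applies here because
\[
|h|^2\big(\min(|h|^p,n)+1/n\big)^{1-2/p}\leq|h|^p+|h|^2 .
\]
In the same way, there are weights $\sigma$ that converge in $L^1(\gamma_N)$ to $|T_zh|_\h^q/\|T_zh\|_q^q$, and for which the left side tends to $\|T_zh\|_q^2$. This proves the inequality in (a) for $N>1$ and non-real $z$.

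The set of $z$ satisfying \eqref{Wcond} is convex and contains a neighbourhood of $0$, so its non-real points are dense in it. For fixed polynomials $\varphi_i$, both sides of the inequality are continuous in $z$ and in $N$. The cases of real $z$ and of $N=1$ follow. Lemma \ref{LemDict} now gives the inequality in (b). Weber's integral shows that the functions $e^{-tr^2}v$ give equality.

To see that \eqref{Wcond} is necessary, suppose that $T_z$ is bounded on a component with $\ell=0$. We may assume $z\neq0$, since \eqref{Wcond} holds for $z=0$. Let $j_w(r)={}_0F_1(N/2;w^2r^2/4)$. As a function of $r^2$, it is an eigenfunction of $L_0$ with eigenvalue $w^2$. Approximating it by its Taylor polynomials and using Fatou's lemma, we get
\[
\big|e^{(1-z^2)w^2/2}\big|\,\|j_{zw}\|_{L^q(\gamma_N)}\leq C\,\|j_w\|_{L^p(\gamma_N)} .
\]
The asymptotics of Bessel functions give $\log\|j_{tw}\|_{L^p(\gamma_N)}\sim\frac p2t^2(\Re w)^2$ as $t\to+\infty$, provided $\Re w\neq0$. Consequently
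\[
\Re\big((1-z^2)w^2\big)+q(\Re zw)^2\leq p(\Re w)^2
\]
for a dense set of $w$, and hence for all $w$. This is \eqref{Wcond}.

\subsection{Extremal functions}
Let $N>1$, $1/p+1/q=1$ and $z=-i\sqrt{p-1}$. Suppose that $f\neq0$ gives equality in (b). The function $h$ attached to $f$ by Lemma \ref{LemDict} may be normalized so that $\|h\|_p=\|T_zh\|_q=1$.

Choose $h^{(n)}\in\mathcal{P}$ converging to $h$ in $L^p(\gamma_N;\h)$. As above, choose weights with
\[
m^{(n)}\to|h|_\h^p,\qquad\sigma^{(n)}\to|T_zh|_\h^q\qquad\text{in }L^1(\gamma_N),
\]
and such that the two sides of \eqref{weighted} both tend to $1$. The right side of \eqref{identity} then tends to zero for every component.

Fix $0<s<1$ and put $\tau=(1-s)(1-z^2)=p(1-s)$. Since $\tau<p$, the function $r^\ell e^{Cr}e^{(1-1/\tau)r^2/2}$ belongs to $L^q(\gamma_N)$ for every $C$. By \eqref{heat} and H\"older's inequality, for each component the polynomials $\varphi_s^{(n)}$ converge locally uniformly to an entire function $\varphi_s$. This function is given by \eqref{heat} applied to the corresponding component $r^\ell\varphi(r^2)$ of $h$. Similarly, $m_s^{(n)}$ and $\sigma_s^{(n)}$ converge locally uniformly, with their gradients, to strictly positive limits. Fatou's lemma now shows that there is an $s\in(0,1)$ at which, for all components,
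\begin{equation}\label{vanish}
|\varphi_s(W)|^2\,M\log K=0,\qquad
\Re w=A/p\ \text{ where }\varphi_s(W)\neq0,
\end{equation}
almost everywhere with respect to $\E_s$.

If $\ell>0$, Proposition \ref{PropK} forces $\varphi_s=0$. On the negative real axis, \eqref{heat} is, up to a nonvanishing factor, the Hankel transform of the integrable function $\varphi(r^2)e^{-r^2/2\tau}$. By uniqueness, this component of $h$ is zero.

If $\ell=0$ and $\varphi_s\neq0$, then $w=2\lambda\zeta$ with $\lambda=\varphi_s'(W)/\varphi_s(W)$. Hence
\[
\Re w=2(\Re\lambda)\,u+2\Re(z\lambda)\,x .
\]
The vector $A$ is parallel to $u$, and $u,x$ are almost surely linearly independent because $N>1$. So \eqref{vanish} gives $\Re(z\lambda)=0$. The meromorphic function $\lambda$ is thus real almost everywhere, and therefore constant. The relation $2\lambda u=A/p$ shows that the constant is the same for all components.

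It follows that $\varphi_s=Ce^{\lambda W}$. The Hankel transform of $\varphi(r^2)e^{-r^2/2\tau}$ is then a multiple of $e^{-\beta\xi^2}$ with $\beta$ real, and $\beta>0$ by the Riemann--Lebesgue lemma. By uniqueness, $\varphi(r^2)$ is a multiple of the exponential of a real multiple of $r^2$, the same exponential for all components. Thus $f=e^{-tr^2}v$, and $t>0$ because $f\in L^p$. This completes the proof of Theorem \ref{ThmMain}.\qed

\section{Applications}
In this section, Theorem \ref{ThmMain} is specialized to the Dunkl transform and to its deformations, and two uncertainty relations are recorded.

\subsection{The Dunkl transform}
Take $\h=L^2(\omega)$ with an orthonormal basis of Dunkl spherical harmonics, and let $\ell_i$ be their degrees. If $d\geq2$, then $N\geq2$. If $d=1$, then $N\geq1$ and only the degrees $0$ and $1$ occur. All pairs $(N,\ell_i)$ are therefore admissible, and the harmonics of degree zero are the constants. By \eqref{Bochner}, $\F$ is the operator $H$ with $\epsilon_i=(-i)^{\ell_i}$. This proves Theorem \ref{ThmHY}.

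The space $\mathcal{P}$ is the space of all polynomials on $\R^d$, and for a harmonic $Y$ of degree $\ell$,
\[
\Delta_k\big(r^\ell\varphi(r^2)Y\big)=r^\ell(L_\ell\varphi)(r^2)\,Y .
\]
The definitions \eqref{Tz} and \eqref{TzSector} of $T_z$ thus agree. This proves Theorem \ref{ThmHyper}.

\begin{remark}
No bound on the Dunkl kernel was used. For $\mathbb{Z}_2^3$ with the parameters $\mu_i>-1/2$ of \cite{GVZ}, the harmonic decomposition and \eqref{Bochner} remain valid. Theorems \ref{ThmHY} and \ref{ThmHyper} therefore hold whenever $\mu_1+\mu_2+\mu_3\geq-1/2$, even if some $\mu_i$ are negative.
\end{remark}

\subsection{Reducible groups}
Suppose that $\R^d=V_1\oplus\cdots\oplus V_n$ is an orthogonal sum and that each root lies in one of the $V_j$. Let $\|f\|_{p,2}^*$ be the norm obtained by taking $L^2$ over the product of the $n$ unit spheres, and then $L^p$ in the $n$ radii. Each factor carries its own Dunkl measure.

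\begin{corollary}\label{CorBlock}
For $1<p<2$ and $1/p+1/q=1$, one has $\|\F f\|_{q,2}^*\leq B_p^N\|f\|_{p,2}^*$, and the constant is optimal. In particular, for $\mathbb{Z}_2^d$ and all $k\geq0$,
\[
\Big\|\Big(\sum_{\varepsilon\in\{\pm1\}^d}|\F f(\varepsilon\xi)|^2\Big)^{1/2}\Big\|_{L^q(\mu)}
\leq B_p^N\,\Big\|\Big(\sum_{\varepsilon\in\{\pm1\}^d}|f(\varepsilon x)|^2\Big)^{1/2}\Big\|_{L^p(\mu)} .
\]
\end{corollary}

\begin{proof}
The transform is the tensor product of the transforms on the $V_j$, and the homogeneous dimensions add. Apply Theorem \ref{ThmMain}(b) in one radius at a time, with $\h$ the $L^2$ space of the product of all the spheres. Between two applications, interchange the $L^p$ and $L^q$ norms by Minkowski's inequality. Gaussians give equality.
\end{proof}

\subsection{The $(k,a)$-transform and cones}
Non-integer shifts $\ell$ occur for the transform $\F_{k,a}$, $a>0$, of Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO}. It is the unitary operator on $L^2(|x|^{a-2}\mu)$ that multiplies
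\[
|x|^\ell\,Y(\theta)\,L_j^{((2\ell+N-2)/a)}\big(\tfrac2a|x|^a\big)\,e^{-|x|^a/a}
\]
by $(-1)^je^{-i\pi\ell/a}$. Here $Y$ is a harmonic of degree $\ell$ and $L_j^{(\lambda)}$ is a Laguerre polynomial. Its kernel need not be bounded by its value at the origin \cite{GIT}. Let $\|\cdot\|_{p,2;a}$ be the norm \eqref{mixed} with $\mu_N$ replaced by the multiple of $r^{N+a-3}\dd r$ for which $e^{-r^a/a}$ has integral one.

\begin{corollary}\label{Corka}
Let $N\geq2$, $a>0$, $1<p<2$ and $1/p+1/q=1$. Then
\[
\|\F_{k,a}f\|_{q,2;a}\leq B_p^{\,2+2(N-2)/a}\,\|f\|_{p,2;a},
\]
with equality if and only if $f=Ce^{-t|x|^a}$ with $t>0$.
\end{corollary}

\begin{proof}
In the variable $\sqrt{2/a}\,|x|^{a/2}$, the radial measure is $\mu_{N'}$ with $N'=2+2(N-2)/a\geq2$. The transform $H_\ell$ multiplies $r^\ell L_j^{(\nu+\ell)}(r^2)e^{-r^2/2}$ by $(-1)^j$. On harmonics of degree $\ell$, the operator $\F_{k,a}$ is therefore $e^{-i\pi\ell/a}H_{2\ell/a}$ in dimension $N'$. Theorem \ref{ThmMain}(b) applies.
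\end{proof}

More generally, let $N\geq2$ and let $\mathcal{A}\geq0$ be a self-adjoint operator on $\h$ with eigenbasis $(e_i)$ and eigenvalues $\lambda_i$. The operator
\[
-\partial_r^2-(N-1)r^{-1}\partial_r+r^{-2}\mathcal{A}
\]
is diagonalized by $H$, with $\ell_i=\sqrt{\nu^2+\lambda_i}-\nu\geq0$ \cite{CT}. Theorem \ref{ThmMain}(b) thus gives the exact mixed norm of the spectral transform on the metric cone over any closed manifold of positive dimension. It also gives the bound $B_p^N$ for Schr\"odinger operators with nonnegative potentials homogeneous of degree $-2$, in dimension $N\geq2$.

\subsection{Uncertainty relations}
\begin{corollary}\label{CorUP}
Consider any finite reflection group and any $k\geq0$.

\textup{(a)} Let $1<p<2$ and $1/s=1/p-1/2$. For $U,V\in L^s(\mu_N)$, the operator $U(|\xi|)\,\F\,V(|x|)$ on $L^2(\mu)$ has norm at most $B_p^N\|U\|_s\|V\|_s$. The constant is optimal.

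\textup{(b)} Let $f$ be a Schwartz function of norm one in $L^2(\mu)$. Put $\varrho_f(r)=\int|f(r\theta)|^2\dd\omega$ and $\mathcal{S}(f)=-\int\varrho_f\log\varrho_f\dd\mu_N$. Then
\[
\mathcal{S}(f)+\mathcal{S}(\F f)\geq N(1-\log2),
\]
with equality for Gaussians.
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{HY} and H\"older's inequality in the radius. All three inequalities used are equalities for suitable Gaussians. For (b), note that \eqref{HY} becomes an equality at $p=2$, and differentiate it there as in \cite{Beckner}.
\end{proof}

\section{Conclusion}
The harmonic expansion associated with the Laplace--Dunkl operator has been shown to obey the Babenko--Beckner inequality in the homogeneous dimension, whatever the reflection group and the nonnegative multiplicities. The geometry of the root system enters only through the eigenvalues $\ell(\ell+N-2)$ on the sphere. Through Gegenbauer's equation, each of them contributes the nonnegative term \eqref{curv} to the defect \eqref{identity}.

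The main question left is whether $L^2(\omega)$ can be replaced by $L^p(\omega)$ and $L^q(\omega)$ on the two sides of \eqref{HY}. This would require weights that depend on the angles and hence couple different harmonics. For $\mathbb{Z}_2$, the natural setting for such weights is a whole $sl_{-1}(2)$-module, whereas we have treated its even and odd halves separately. A counterpart of the weighted identity on hyperboloids would also be worth finding.

\begin{thebibliography}{99}
\bibitem{Babenko} K.~I. Babenko, \emph{An inequality in the theory of Fourier integrals}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 531--542.
\bibitem{Beckner} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.
\bibitem{BKO} S. Ben Sa\"id, T. Kobayashi and B. {\O}rsted, \emph{Laguerre semigroup and Dunkl operators}, Compos. Math. \textbf{148} (2012), 1265--1336.
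\bibitem{Bouzeffour} F. Bouzeffour, \emph{On the norm of the $L^p$-Dunkl transform}, Appl. Anal. \textbf{94} (2015).
\bibitem{CLL} E.~A. Carlen, E.~H. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. \textbf{14} (2004), 487--520.
\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by conical singularities I}, Comm. Pure Appl. Math. \textbf{35} (1982), 275--331.
\bibitem{DGV} H. De Bie, V.~X. Genest and L. Vinet, \emph{The $\mathbb{Z}_2^n$ Dirac--Dunkl operator and a higher rank Bannai--Ito algebra}, Adv. Math. \textbf{303} (2016), 390--414.
\bibitem{Dunkl89} C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.
\bibitem{Dunkl92} C.~F. Dunkl, \emph{Hankel transforms associated to finite reflection groups}, Contemp. Math. \textbf{138} (1992), 123--138.
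\bibitem{DunklXu} C.~F. Dunkl and Y. Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Epperson} J.~B. Epperson, \emph{The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel}, J. Funct. Anal. \textbf{87} (1989), 1--30.
\bibitem{FH} M. Feigin and T. Hakobyan, \emph{On Dunkl angular momenta algebra}, J. High Energy Phys. (2015), no.~11, 107.
\bibitem{Fitouhi} A. Fitouhi, \emph{In\'egalit\'e de Babenko et in\'egalit\'e logarithmique de Sobolev pour l'op\'erateur de Bessel}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987).
\bibitem{GVZ} V.~X. Genest, L. Vinet and A. Zhedanov, \emph{A Laplace--Dunkl equation on $S^2$ and the Bannai--Ito algebra}, Comm. Math. Phys. \textbf{336} (2015), 243--259; arXiv:1312.6604.
\bibitem{GIT} D. Gorbachev, V. Ivanov and S. Tikhonov, \emph{On the kernel of the $(\kappa,a)$-generalized Fourier transform}, Forum Math. Sigma \textbf{11} (2023).
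\bibitem{Janson} S. Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. \textbf{151} (1997), 270--280.
\bibitem{deJeu} M.~F.~E. de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.
\bibitem{Lieb} E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.
\bibitem{QX} H. Qiu and X. Xiong, \emph{Noncommutative sharp Hausdorff--Young inequality}, arXiv:2609.10424.
\bibitem{Weissler} F.~B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. \textbf{32} (1979), 102--121.
\bibitem{WY} J. Wu and F. Yang, \emph{Sharp Hausdorff--Young inequalities for solvable and semisimple Lie groups}, arXiv:2611.02597.
\end{thebibliography}

\end{document}
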